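\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A direct proof of Euler's transformation of the hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{§1}
The subject of this note is the series
\[
  F(a,b;c;x)=\sum_{n\ge0}t_nx^n,
  \qquad t_n=\frac{(a)_n(b)_n}{n!\,(c)_n},
\]
where $(a)_n=a(a+1)\cdots(a+n-1)$ and $(a)_0=1$. The parameters are any
complex numbers with $c\ne0,-1,-2,\dots$. Throughout, $|x|<1$, so that the
series converges, and powers of $1-x$ have their principal values.

\paragraph{§2}
Euler\footnote{L.~Euler, \emph{Specimen transformationis singularis
serierum} (E710), Nova Acta Acad.\ Sci.\ Imp.\ Petrop.\ 12 (1801), 58--70;
translated by A.~Aycock, arXiv:1201.5633.} discovered that
\begin{equation}\label{euler}
  (1-x)^{a+b-c}\,F(a,b;c;x)=F(c-a,c-b;c;x).
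\end{equation}
We shall prove this by computing the Taylor series of the left side. One
differentiation suffices, because up to a constant factor its only effect is
to replace $c$ by $c+1$.

\paragraph{§3}
Euler derived a differential equation of the second order for $F$,
transformed it, and solved the new equation by a power series. In his §13 he
asked for a more direct method. Otsubo\footnote{N.~Otsubo, \emph{A new
approach to hypergeometric transformation formulas}, arXiv:1904.03812,
Theorem~2.6.} has shortened the calculation by using Jacobi's form of the
equation. The usual short proof today\footnote{G.~E.~Andrews, R.~Askey and
R.~Roy, \emph{Special Functions}, Cambridge, 1999, Theorem~2.2.5. The
Pfaff--Saalsch\"utz sum is treated in the same section.} consists of two
applications of Pfaff's transformation
\[
  F(a,b;c;x)=(1-x)^{-a}F\Bigl(a,c-b;c;\frac{x}{x-1}\Bigr),
\]
which must itself be proved first. One way is to establish Euler's integral
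for $F$ from the beta integral, change the variable, and then remove the
restriction $\operatorname{Re}c>\operatorname{Re}b>0$. Another is to expand by
the binomial theorem, rearrange a double series, and apply the
Chu--Vandermonde sum. One can also multiply out the left side of
\eqref{euler}, but this calls for the Pfaff--Saalsch\"utz sum, which is
equivalent to \eqref{euler}. The proof in the next two paragraphs needs none
of these results.

\paragraph{§4}
Fix $a$ and $b$, and put
\[
  s_c=F(a,b;c;x),\qquad z_c=(1-x)^{a+b-c}s_c .
\]
The product rule gives
\[
  z_c'=(1-x)^{a+b-c-1}\bigl[(1-x)s_c'+(c-a-b)s_c\bigr].
\]
The coefficient of $x^n$ in the bracket is $(n+1)t_{n+1}+(c-a-b-n)t_n$.
With $A=a+n$, $B=b+n$, $C=c+n$, this is
\[
  \Bigl(\frac{AB}{C}+C-A-B\Bigr)t_n
  =\frac{(C-A)(C-B)}{C}\,t_n
  =\frac{(c-a)(c-b)}{c}\cdot\frac{(a)_n(b)_n}{n!\,(c+1)_n}.
\]
The last fraction is the coefficient of $x^n$ in $s_{c+1}$. Hence
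\begin{equation}\label{step}
  z_c'=\frac{(c-a)(c-b)}{c}\,z_{c+1}.
\end{equation}

\paragraph{§5}
Apply \eqref{step} $n$ times and set $x=0$. Since $z_{c+n}(0)=1$, we get
\[
  z_c^{(n)}(0)=\frac{(c-a)_n(c-b)_n}{(c)_n}.
\]
As $z_c$ is holomorphic for $|x|<1$, it equals its Taylor series there:
\[
  z_c=\sum_{n\ge0}\frac{(c-a)_n(c-b)_n}{n!\,(c)_n}\,x^n=F(c-a,c-b;c;x).
\]
This proves \eqref{euler}.\hfill$\square$

\paragraph{§6}
We have divided only by positive integers and by $c,c+1,\dots$, so all
admissible parameters, including those for which a series terminates, are
covered at once. Not even the binomial series was used. Indeed, for $b=0$ we
have $z_c=(1-x)^{a-c}$, and the argument becomes the textbook derivation of
that series.

The ingredients are classical. Relation \eqref{step} is a form of one of
Gauss's contiguous relations, and its $n$-fold iterate is in the standard
tables.\footnote{\emph{NIST Digital Library of Mathematical Functions},
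15.5.14 and 15.5.6.} The calculation with coefficients in §4 is essentially
the one by which Rainville obtains that contiguous
relation.\footnote{E.~D.~Rainville, \emph{Special Functions}, Macmillan, 1960,
Chapter~4. On proving differentiation formulas from the coefficients, see also
H.~Motohashi, \emph{Differentiation identities for hypergeometric functions},
arXiv:2212.04271.} Raising $c$ repeatedly is the device by which Gauss summed
$F(a,b;c;1)$. What is offered here is the order of deduction. The
differentiation formula is commonly obtained as a consequence of
\eqref{euler},\footnote{Its fractional counterpart is obtained in this way by
T.~H.~Koornwinder, \emph{Fractional integral and generalized Stieltjes
transforms for hypergeometric functions as transmutation operators},
SIGMA 11 (2015), 074, Section~4.3.} but if it is proved first, then
\eqref{euler} can be read off at $x=0$. I know of no earlier proof arranged in
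this way, though in so old a subject I cannot exclude one.

\paragraph{§7}
Euler also stated his result in terms of binomial coefficients, and this form
requires only a change of notation. Fix an integer $e\ge0$, and for complex
$f,h$ let
\[
  S(f,h)=\sum_{k\ge0}\binom{f}{k}\binom{h}{e+k}x^k .
\]
From
\begin{equation}\label{binom}
  \binom fk=(-1)^k\frac{(-f)_k}{k!},\qquad
  \binom h{e+k}=(-1)^k\binom he\frac{(e-h)_k}{(e+1)_k}
\end{equation}
we get $S(f,h)=\binom he F(-f,e-h;e+1;x)$. Put $z=F(e+f+1,h+1;e+1;x)$. Then
\begin{equation}\label{three}
\begin{aligned}
  S(f,h)&=\binom he(1-x)^{f+h+1}z,\\
  S(-e-f-1,\,e-h-1)&=\binom{e-h-1}{e}z=(-1)^e\binom he z,\\
  S(-h-1,\,-f-1)&=\binom{-f-1}{e}z=(-1)^e\binom{f+e}{e}z.
\end{aligned}
\end{equation}
The first line is \eqref{euler} with $a=-f$, $b=e-h$, $c=e+1$. The other two
follow by substitution in the formula for $S$, since $F$ is symmetric in its
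first two parameters.

\paragraph{§8}
Euler's application to integrals follows as well. For $-1<r<1$ and complex
$\nu$, let
\[
  \Delta=1+r^2-2r\cos\phi,\qquad
  I(\nu)=\int_0^\pi\Delta^{\nu}\cos e\phi\,d\phi .
\]
With $w=\cos\phi+i\sin\phi$ we have $\Delta^\nu=(1-rw)^\nu(1-r/w)^\nu$. The two
binomial series converge absolutely and uniformly in $\phi$, and $\Delta$ is
even in $\phi$. So $I(\nu)$ is $\pi$ times the coefficient of $w^e$ in their
product:
\[
  I(\nu)=\pi(-r)^eS(\nu,\nu),\qquad x=r^2 .
\]
The first two lines of \eqref{three}, with $f=\nu-e$ and $h=\nu+e$, now give
the evaluation in Euler's §19,
\[
  I(-\nu-1)=\frac{\pi r^e}{(1-r^2)^{2\nu+1}}
  \sum_{k\ge0}\binom{\nu-e}{k}\binom{\nu+e}{e+k}r^{2k}.
\]
The first and third lines, with $f=h=\nu$, give the relation in his §24,
\[
  \binom{-\nu-1}{e}I(\nu)=\binom{\nu}{e}(1-r^2)^{2\nu+1}I(-\nu-1).
\]

\section*{Theorem}

\paragraph{§9}
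We end with the transformation in the form given in Euler's §§25--26.

\medskip\noindent
\emph{Let $e\ge0$ be an integer, let $f,h$ be complex, and for $|x|<1$ put}
\begin{align*}
  \mathfrak A&=\sum_{k\ge0}\binom{f}{k}\binom{h}{e+k}x^k,\\
  \mathfrak B&=\sum_{k\ge0}\binom{-e-f-1}{k}\binom{e-h-1}{e+k}x^k,\\
  \mathfrak C&=\sum_{k\ge0}\binom{-h-1}{k}\binom{-f-1}{e+k}x^k.
\end{align*}
\emph{Then $\mathfrak A=(-1)^e(1-x)^{f+h+1}\mathfrak B$, and}
\begin{equation}\label{final}
\begin{aligned}
  \binom{e-h-1}{e}\mathfrak A&=\binom he(1-x)^{f+h+1}\mathfrak B,\\
  \binom{-f-1}{e}\mathfrak A&=\binom he(1-x)^{f+h+1}\mathfrak C,\\
  \binom{-f-1}{e}\mathfrak B&=\binom{e-h-1}{e}\mathfrak C.
\end{aligned}
\end{equation}

\paragraph{§10}
Indeed, $\mathfrak A$, $\mathfrak B$, $\mathfrak C$ are the three left sides of
\eqref{three}. On inserting their values, the two sides of each asserted
equation become the same multiple of $z$. Nothing is divided out, so the
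binomial coefficients are allowed to vanish.\hfill$\square$

\medskip
The relations \eqref{final} also hold for non-integral $e$, whenever the
binomial coefficients are defined by finite quotients of gamma functions.
For \eqref{binom} then remains true, and the forms in \eqref{three} that
contain $(-1)^e$ are not needed for \eqref{final}.

\end{document}
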